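\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sol}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The interpolation threshold of large two-layer neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For two-layer neural networks with a class of activations that includes the ReLU and the logistic function, we prove that $(1+o(1))n/d$ neurons are necessary and sufficient to interpolate every real labeling of $n$ random points in $\R^d$, as $d\to\infty$ and $n/d\to\infty$. The memory capacity is thus asymptotic to the number of parameters. Earlier constructions used at least twice as many neurons. The proof treats the network as a large system of independent random equations and finds a regular zero of it by a second moment argument.
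\end{abstract}

\maketitle

\section{Introduction}

The question of how many examples a neural network can store goes back to Cover \cite{Cover} and Baum \cite{Baum}. When the labels are real numbers, their number cannot exceed the number of parameters, and it is customary to place the interpolation threshold at the point where the two are equal, see e.g.\ \cite{Belkin}. For two-layer networks, however, the threshold has been located only up to a factor of $2$ for analytic activations \cite{MT} and of $4$ for the ReLU \cite{BELM}. We show that for random inputs in high dimension the parameter count gives the correct constant. To do so we adapt the second moment argument which Subag \cite{Subag} used for large random polynomial systems.

A two-layer network of width $m$ with activation $\sigma:\R\to\R$ is a function on $\R^d$ of the form
\begin{equation}
f_\omega(x)=\sum_{j=1}^m a_j\,\sigma(w_j\cdot x+b_j),\qquad \omega=(a_j,w_j,b_j)_{j\le m}\in\R^{m(d+2)}.
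\end{equation}
Given $X=(x_1,\dots,x_n)$, let $\mathsf m_\sigma(X)$ be the least $m$ for which $\omega\mapsto(f_\omega(x_i))_{i\le n}$ maps onto $\R^n$. If $\sigma$ is locally Lipschitz and $m(d+2)<n$, the image has measure zero. Hence $\mathsf m_\sigma(X)\ge n/(d+2)$.

We consider two classes of activations. We call $\sigma$ a \emph{rectifier} if it is locally Lipschitz and $\sigma(u)/u$ has finite limits $\kappa_+\ne\kappa_-$ as $u\to\pm\infty$. Examples are the ReLU $\max(u,0)$, the leaky ReLU, softplus, GELU, SiLU and ELU. We call $\sigma$ \emph{saturating} if it is continuous and non-constant and, outside a finite set $\cN$, it is $C^2$ with $\sigma''$ bounded and $|\sigma'(u)|\le Ce^{-c|u|}$. Examples are the logistic function, $\tanh$, erf and the hard $\tanh$. For the ReLU we set $\cN=\{0\}$.

Let $\nu$ be a sub-Gaussian law with mean $0$ and variance $1$, carried by an open interval on which it has a positive continuous density. The inputs $x_i$ are independent with law $\nu^{\otimes d}$. Our main result is the following.

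\begin{thm}[Interpolation threshold]\label{thm:main}
Let $\sigma$ be a rectifier or saturating, and let $\epsilon>0$. There is $C=C(\sigma,\nu,\epsilon)$ such that for all $d\ge C$ and $n\ge Cd$,
\begin{equation}
\P\Big(\frac n{d+2}\le \mathsf m_\sigma(X)\le(1+\epsilon)\frac nd\Big)\ge1-e^{-n/C}.
\end{equation}
\end{thm}

In other words, a network of width $m$ stores $(1+o(1))md$ random points as $m,d\to\infty$, with no relation between $m$ and $d$. The labels may depend on the inputs in any way. Since $\mathsf m_\sigma$ is invariant under invertible affine maps of $\R^d$, the theorem covers all non-degenerate Gaussian laws, uniformly in the mean and covariance.

Theorem \ref{thm:main} will follow from a statement about the single labeling $0$. We say that $\omega$ is a \emph{regular zero} on $I\subset\{1,\dots,n\}$ if, for $i\in I$, we have $f_\omega(x_i)=0$, none of the numbers $w_j\cdot x_i+b_j$ belongs to $\cN$, and the gradients $\nabla_\omega f_\omega(x_i)$ are linearly independent.

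\begin{thm}[Regular zeros]\label{thm:zero}
Let $\sigma$ be the ReLU or saturating, and let $\epsilon\in(0,\frac1{100})$. If $d$ and $n/d$ exceed a constant $C(\sigma,\nu,\epsilon)$, then with probability at least $1-e^{-2\epsilon^2n}$ there is a regular zero of width at most $(1+10\epsilon)n/d$ on a set of at least $(1-21\epsilon)n$ indices.
\end{thm}

Baum \cite{Baum} showed that about $n/d$ threshold units fit binary labels on points in general position. For real labels, Bubeck, Eldan, Lee and Mikulincer \cite{BELM} proved that $4\lceil n/d\rceil$ ReLU units suffice. Madden and Thrampoulidis \cite{MT}, following Zhang et al.\ \cite{Zhang}, proved that any even $m\ge2n/d$ suffices for generic $X$ if $\sigma$ is analytic and not a polynomial near some point. For random inputs, results with logarithmic losses were obtained in the neural tangent regime \cite{Daniely,MontanariZhong}. For deeper networks see \cite{VershyninMemory,Yang,Yun}. We know of no earlier bound with a constant below $2$ for any of the activations listed above. The results of \cite{BELM,MT} hold for all generic inputs, while ours concerns typical ones. We do not determine the best constant for the worst generic configuration, and we give neither an efficient algorithm nor a bound on the weights.

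The factor $2$ has a simple source. The set of attainable labelings is a cone, so it is all of $\R^n$ once there is a regular zero on all the points. For analytic activations the Jacobian has full rank already when $md\ge n$ \cite{MT}, but at parameters where the output does not vanish. In \cite{BELM,MT,Zhang} the output is cancelled by subtracting a second copy of the network, which doubles the width and does not increase the rank. To avoid this loss one has to solve the $n$ nonlinear equations $f_\omega(x_i)=0$ over the reals with barely more than $n$ unknowns.

For independent Gaussian polynomials on the sphere $\mathbb S^N$, Subag \cite{Subag} proved that real solutions exist with high probability up to $N$ equations, extending work of Wschebor \cite{Wschebor}. His argument compares two factors in the Kac--Rice formula for pairs of zeros with overlap $r$. Each equation contributes $(1-\xi(r)^2)^{-1/2}$, where $\xi$ is its correlation function, and the volume of such pairs contributes about $(1-r^2)^{N/2}$. When $\xi$ has no constant or linear term, $|\xi(r)|\le r^2$, and each variable pays for one equation. We use the same comparison. The overlap becomes a matrix, and the constant and linear terms are removed by constraints on the weights. Our equations are not Gaussian, and the main technical work is a local limit theorem for them which is uniform in the overlap.

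Gaussian systems were proposed as a simplified model of interpolation by Montanari and Subag \cite{MontanariSubag}. A second moment over orthonormal frames was used by Montanari and Zhou \cite{MontanariZhou} to study projections of Gaussian data. We also borrow Frieze's idea \cite{Frieze} of improving a weak second moment bound by concentration, and Fourier arguments in the style of Hal\'asz \cite{Halasz}. Our arrangement of the neurons along a line is modeled on spatial coupling in coding theory \cite{FZ}.

In Section \ref{sec:reduction} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:zero}. In Sections \ref{sec:first} and \ref{sec:second} we compute two moments of a smoothed Kac--Rice count for a network of bounded width acting on the points in a thin slab. In Section \ref{sec:jacobian} we show that the approximate zeros it counts are well conditioned. In Section \ref{sec:exact} we join the slabs and prove Theorem \ref{thm:zero}.

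\section{From regular zeros to arbitrary labels: proof of Theorem \ref{thm:main}}\label{sec:reduction}

Suppose first that $\sigma$ is the ReLU or saturating. Fix $b_+,b_-\notin\cN$ with $\sigma'(b_+)>\sigma'(b_-)$. Almost surely, any $d+1$ inputs are affinely independent. Assume that there is a regular zero of width $m_0$ on $I$, and split the complement of $I$ into $\lceil(n-|I|)/d\rceil$ sets $S$ of size at most $d$.

We treat these sets as in \cite{Baum,BELM}. Choose an affine function $h_S$ which vanishes at $x_i$ exactly when $i\in S$. For an affine function $\ell$, consider the network of width four
\[
\phi_{S,\ell}=\frac{T}{\sigma'(b_+)-\sigma'(b_-)}\sum_{\pm}\pm\big[\sigma(Th_S+b_\pm+\ell/T)-\sigma(Th_S+b_\pm)\big].
\]
Since $\sigma'$ has limits at $\pm\infty$, we have $\phi_{S,\ell}(x_i)\to\ell(x_i)\indic\{i\in S\}$ as $T\to\infty$, uniformly for $\ell$ in a bounded set.

By the implicit function theorem, on some ball $\{y\in\R^n:|y|\le r\}$ there is a continuous map $\omega(y)$ with $f_{\omega(y)}(x_i)=y_i$ for $i\in I$. Choose $\ell_S$, continuously in $y$, so that $\ell_S(x_i)=y_i-f_{\omega(y)}(x_i)$ for $i\in S$. Let $\Psi(y)\in\R^n$ be the vector of outputs of $f_{\omega(y)}+\sum_S\phi_{S,\ell_S}$. For large $T$ we have $|\Psi(y)-y|\le r/4$ on the ball. If $|y_0|\le r/2$, Brouwer's theorem applied to $y\mapsto y_0+y-\Psi(y)$ shows that $y_0$ is attained. Scaling the output weights gives all of $\R^n$.

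For a general rectifier, perform this construction with the ReLU. Locally uniformly, as $T'\to\infty$,
\[
\sigma(T'u)/T'\to\sigma_\infty(u):=\kappa_-u+(\kappa_+-\kappa_-)\max(u,0).
\]
A ReLU network is a $\sigma_\infty$-network of the same width plus an affine function. On a bounded set $\sigma_\infty(\ell+b)-\sigma_\infty(b)=\kappa_\pm\ell$ when $\pm b$ is large, and one of $\kappa_\pm$ is non-zero, so the affine function costs two neurons. Thus $\Psi$ is approximated within $r/4$ by the outputs of a continuous family of $\sigma$-networks, and the fixed point argument still applies.

In both cases $\mathsf m_\sigma(X)\le m_0+4\lceil(n-|I|)/d\rceil+2$. On the event of Theorem \ref{thm:zero} this is at most $(1+95\epsilon)n/d$ for large $n/d$. Since $\epsilon$ is arbitrary, the theorem follows.\qed

\section{First moment}\label{sec:first}

From now on $\sigma$ and $\epsilon$ are as in Theorem \ref{thm:zero}. Constants $c,C>0$ depend only on $\sigma,\nu,\epsilon$. We take a sufficiently large even integer $M$, depending only on the same data, and set
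\begin{equation}\label{eq:parameters}
B=M^3,\quad L=M^4,\quad K=LM,\quad r_0=\lceil\epsilon M\rceil,\quad\mu=M^{-20/\epsilon},\quad\delta=\mu^5.
\end{equation}
Powers of these quantities will be absorbed in terms of the form $e^{-cM}$. Once $M$ is fixed, $d$ and $n/d$ are taken large. In this section and the next, $o(1)$ refers to $M\to\infty$, uniformly in all the other variables. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. \emph{Until Subsection \ref{subsec:general} we assume that $\nu=\N(0,1)$.}

Write an input as $x=(t,\beta,\zeta)\in\R\times\R^K\times\R^N$, where $N=d-K-1$. Split $\{1,\dots,K\}$ into groups $\J_1,\dots,\J_L$ of size $M$, and let $k(j)$ be the group of $j$. Fix signs $a_j=\pm1$ which sum to zero in each group, and define
\[
V_k=\Big\{z\in\R^{\J_k}:\sum_{j\in\J_k}a_jz_j=0\Big\},\qquad V=\bigoplus_kV_k,\qquad\cW=\{W\in\R^{K\times N}:WW^\top=\Pi_V\},
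\]
where $\Pi_V$ is the orthogonal projection onto $V$. Its diagonal entries equal $v:=1-1/M$. We endow $\cW$ with its rotation invariant probability measure $dW$.

Let $\kappa=1$ for the ReLU and $\kappa=0$ for saturating $\sigma$, and put
\[
\sigma_u(y)=\sigma(y+u)-\sigma(u)-\kappa\indic\{u>0\}y.
\]
With constants $c,C,\rho>0$ depending only on $\sigma$, wherever the derivative exists,
\begin{equation}\label{eq:decay}
|\sigma_u'(y)|\le C,\qquad|\sigma_u'(y)|\le Ce^{-c|u|}\quad\text{for }|y|\le|u|/2,
\end{equation}
and
\begin{equation}\label{eq:gap}
y_\pm\notin\cN\quad\text{and}\quad\sigma'(y_+)-\sigma'(y_-)\ge c\qquad\text{whenever }|y_\pm-b_\pm|\le2\rho.
\end{equation}
For $\tau\in\R$, $z,\beta\in\R^K$ and a constant $\theta\in(0,1)$ chosen below, define
\begin{equation}
G_\tau(z,\beta)=\frac1{\sqrt M}\sum_{j=1}^Ka_j\,\sigma_{\tau-k(j)}(z_j+\theta\beta_j).
\end{equation}
The equations we study are $G_{\tau_i}(W\zeta_i,\beta_i)=0$ in the unknown $W$, where $\tau_i$ will be an affine function of $t_i$. By \eqref{eq:decay}, each equation mainly involves the groups with $k$ close to $\tau_i$. The coordinates $\beta$ supply the independence needed for a local limit theorem.

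Let $\bar\sigma_u(y)=\E\sigma_u(y+\theta\beta_1)$, and let $\gamma_{\theta,v}(u)$ be the squared distance of $\bar\sigma_u$ from the affine functions in $L^2(\N(0,v))$. Since $\sigma_u-\sigma(\cdot+u)$ is affine, $\gamma_{\theta,v}(u)$ is continuous in $(\theta,v,u)$ and $\gamma:=\gamma_{0,1}$ is positive. By \eqref{eq:decay} and the Gaussian Poincar\'e inequality, $\gamma_{\theta,v}(u)\le Ce^{-c|u|}$ uniformly in $\theta,v\le1$. For $R\ge2$ set
\[
\Lambda(\tau)=\sum_{k\in\mathbb Z:\,|\tau-k|\le R}\gamma(\tau-k),\qquad\pi_k(\tau)=\frac{\gamma(\tau-k)}{\Lambda(\tau)}\indic\{|\tau-k|\le R\}.
\]
As $\pi_k(\tau+1)=\pi_{k-1}(\tau)$,
\begin{equation}\label{eq:pi}
\sum_k\pi_k(\tau)=1,\qquad\int\pi_k(\tau)\,d\tau=1.
\end{equation}
We fix $R$ large and then $\theta$ small so that for all large $M$, all $\tau$ and $|u|\le R$, with $Y\sim\N(0,v+\theta^2)$,
\begin{equation}\label{eq:choice}
\gamma_{\theta,v}(u)\ge(1-\epsilon^2)\gamma(u),\qquad\sum_{k\in\mathbb Z}\big[\gamma_{\theta,v}(\tau-k)+\theta^2\E\sigma_{\tau-k}'(Y)^2\big]\le\Big(1+\frac{\epsilon^2}2\Big)\Lambda(\tau).
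\end{equation}
Both $R$ and $\theta$ depend only on $\sigma$ and $\epsilon$.

Now fix $\tau\in[B,L-B]$ and $W,W'\in\cW$, and write
\[
z=W\zeta,\quad z'=W'\zeta,\quad G=G_\tau(z,\beta),\quad G'=G_\tau(z',\beta),\quad Q=WW'^\top.
\]
The variables $G,G'$ are centered and have the same law. Denote their covariance matrix by $\Sigma$ and let $\varphi(s,s')=\E e^{i(sG+s'G')}$. The conditional covariances of $z$ given $z'$ and of $z'$ given $z$ are
\[
E=\Pi_V-QQ^\top,\qquad E'=\Pi_V-Q^\top Q.
\]
We view them as operators on $V$, with eigenvalues in $[0,1]$ and $\det E=\det E'$. Let $E_k$ be the diagonal block of $E$ on $V_k$, let $e_k=\tr E_k/(M-1)$, and let $\lambda_k$ be the $r_0$-th largest eigenvalue of $E_k$. Define $E_k',e_k',\lambda_k'$ similarly. The next lemma plays the role of the inequality $|\xi(r)|\le r^2$ in \cite{Subag}.

\begin{lem}\label{lem:cov}
With $\bar e=\frac12\sum_k\pi_k(\tau)(e_k+e_k')$,
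\[
c\le\Var G\le(1+\epsilon^2)\Lambda(\tau),\qquad\det\Sigma\ge(1-\epsilon^2)^2\Lambda(\tau)^2\,\bar e-C/M.
\]
\end{lem}

\begin{proof}
Let $\bar G,\bar G'$ be the expectations of $G,G'$ over $\beta$ and let $\bar\Sigma\preceq\Sigma$ be their covariance matrix. Expand $\bar\sigma_{\tau-k}(\sqrt v\,y)=\sum_pc_{k,p}h_p(y)$ in orthonormal Hermite polynomials. The terms with $p=0,1$ cancel in $\bar G$, because $\sum a_j=\sum a_jz_j=0$ in each group. Therefore
\[
\E\bar G\bar G'=\frac1M\sum_{j,l}a_ja_l\sum_{p\ge2}c_{k(j),p}\,c_{k(l),p}\,(Q_{jl}/v)^p.
\]
Put $\gamma_k=\sum_{p\ge2}c_{k,p}^2=\gamma_{\theta,v}(\tau-k)$. Since $|Q_{jl}|\le v$ and $\sum_{j\in\J_k}\sum_lQ_{jl}^2=(M-1)(1-e_k)$, and similarly for columns,
\[
|\E\bar G\bar G'|\le\frac1{Mv^2}\sum_{j,l}\frac{\gamma_{k(j)}+\gamma_{k(l)}}2Q_{jl}^2=\frac1v\sum_k\gamma_k\Big(1-\frac{e_k+e_k'}2\Big).
\]
For $W=W'$ the off-diagonal entries of $Q$ are $\pm1/M$ within a group and zero otherwise, so $\Var\bar G=\sum_k\gamma_k+O(1/M)$. By \eqref{eq:choice},
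\[
\Var\bar G\ge(1-\epsilon^2)\Lambda(\tau)-C/M,\qquad\Var\bar G-|\E\bar G\bar G'|\ge(1-\epsilon^2)\Lambda(\tau)\bar e-C/M.
\]
The product of the left-hand sides is at most $\det\bar\Sigma\le\det\Sigma$. This proves both lower bounds. The Poincar\'e inequality in $\beta$ gives $\Var G-\Var\bar G\le\theta^2\sum_k\E\sigma_{\tau-k}'(Y)^2$, and the upper bound follows from \eqref{eq:choice}.
\end{proof}

\begin{lem}\label{lem:clt}
Uniformly for $(s,s')$ in a bounded set, $\varphi(s,s')=\exp(-\frac12\Var(sG+s'G'))+o(1)$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.2]{Chatterjee}, if $F$ is a $C^2$ function of a standard Gaussian vector, then its total variation distance from the normal law with the same mean and variance is at most
\[
2\sqrt5\,(\E|\nabla F|^4)^{1/4}(\E\|\nabla^2F\|_{\rm op}^4)^{1/4}/\Var F.
\]
Let $F$ be the function of $(\zeta,\beta)$ obtained from $sG+s'G'$ by mollifying each $\sigma_u$ at scale $r<1$. It is centered. By \eqref{eq:decay} and Minkowski's inequality $\E|\nabla F|^4\le C$, and also $\|\nabla^2F\|_{\rm op}\le C/(r\sqrt M)$. For fixed $r$ we get $\E e^{iF}=e^{-\Var F/2}+o(1)$ when $\Var F\ge M^{-1/4}$. Otherwise both sides are $1+o(1)$. Since $\sigma'$ is piecewise Lipschitz, the Poincar\'e inequality yields
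\[
\E(F-sG-s'G')^2\le C\sum_k\min(r,e^{-c|\tau-k|}),
\]
which tends to zero uniformly as $r\to0$.
\end{proof}

Fix a smooth probability density $\psi$ supported in $[-1,1]$ and write
\[
\psi_\delta(y)=\frac1\delta\psi\Big(\frac y\delta\Big)=\frac1{2\pi}\int\hat\psi(\delta s)e^{isy}ds.
\]
Note that $|\hat\psi|\le1$ and $\int|\hat\psi(\delta s)|ds\le C/\delta$. Let $\mathcal A_k=\{\sum_{j\in\J_k}z_j^2\le2M\}$ and $H=(32/\epsilon)^{1/2}$. Then $\P(\mathcal A_k^c)\le e^{-cM}$, and on $\mathcal A_k$ all but $\epsilon M/16$ of the indices $j\in\J_k$ satisfy $|z_j|\le H$. High frequencies are controlled by the following lemma, whose proof is in the appendix.

\begin{lem}\label{lem:fourier}
Let $|k-\tau|\le R$. On $\mathcal A_k$, for all $s$,
\begin{equation}\label{eq:fourier1}
\big|\E\big[e^{isG}\,\big|\,z,(\beta_j)_{j\notin\J_k}\big]\big|\le e^{-c\min(M,s^2)}.
\end{equation}
Moreover, for any $T\ge0$,
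\begin{equation}\label{eq:fourier2}
\iint_{|s'|\ge T}|\hat\psi(\delta s)\hat\psi(\delta s')\varphi(s,s')|\,ds\,ds'\le C\int_{|s'|\ge T}e^{-c\lambda_k's'^2}ds'+Ce^{-cM}.
\end{equation}
The same bound holds with $(s,\lambda_k)$ in place of $(s',\lambda_k')$.
\end{lem}

Fourier inversion, \eqref{eq:fourier1} and Lemmas \ref{lem:cov} and \ref{lem:clt} now give the first moment.

\begin{cor}\label{cor:first}
We have $\E\psi_\delta(G)=(2\pi\Var G)^{-1/2}+o(1)\ge c$. If $|k-\tau|\le R$, then on $\mathcal A_k$ we have $\E[\psi_\delta(G)\,|\,z,(\beta_j)_{j\notin\J_k}]\le C$.
\end{cor}

\section{Second moment on logarithmic scale}\label{sec:second}

We say that a deterministic sequence $\tau_1,\dots,\tau_{n_0}\in[B,L-B]$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\sum_{i\le n_0}\pi_k(\tau_i)\le(1-6\epsilon)MN\qquad\text{for all }k.
\end{equation}
Thus each group is responsible for slightly fewer equations than it has unknowns. By \eqref{eq:pi}, $n_0\le KN$. Given such a sequence and independent copies $(\beta_i,\zeta_i)$ of $(\beta,\zeta)$, define
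\[
\sol=\int_\cW\mathcal L(W)\,dW,\qquad\mathcal L(W)=\prod_{i\le n_0}\frac{\psi_\delta(G_{\tau_i}(W\zeta_i,\beta_i))}{\E\psi_\delta(G_{\tau_i}(W\zeta_i,\beta_i))}.
\]
This is Kac's counting integral at resolution $\delta$, without the Jacobian and normalized so that $\E\sol=1$.

\begin{prop}\label{prop:second}
For large $N$ and any balanced sequence, $\E\sol^2\le e^{4\epsilon^2KN}$.
\end{prop}

We first bound the contribution of a single equation.

\begin{lem}\label{lem:twopoint}
In the notation of Section \ref{sec:first},
\begin{equation}\label{eq:twopoint}
\eta_\tau(Q):=\frac{\E\psi_\delta(G)\psi_\delta(G')}{(\E\psi_\delta(G))^2}\le e^{3\epsilon^2}\prod_k(\det E_k\det E_k')^{-\frac{(1+4\epsilon)\pi_k(\tau)}{4M}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda$ and $\lambda'$ be the maxima of $\lambda_k$ and $\lambda_k'$ over $|k-\tau|\le R$. By Corollary \ref{cor:first} and Lemma \ref{lem:fourier} with $T=0$, for a constant $C_1\ge1$,
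\[
\eta_\tau(Q)\le C_1\max(\lambda,\lambda')^{-1/2}\le C_1(\lambda\lambda')^{-1/4}.
\]
If $\lambda\lambda'\le\lambda_0:=C_1^{-4/\epsilon}$, it follows that
\[
\eta_\tau(Q)\le(\lambda\lambda')^{-\frac{1+\epsilon}4}\le\prod_k(\lambda_k\lambda_k')^{-\frac{(1+\epsilon)\pi_k(\tau)}4}.
\]
This implies \eqref{eq:twopoint}, since $\det E_k\le\lambda_k^{M-r_0}$ and $(1+\epsilon)/(M-r_0)\le(1+4\epsilon)/M$.

Otherwise $\lambda,\lambda'>\lambda_0$. As $e_k\ge\epsilon\lambda_k$ and $\pi_k(\tau)\ge c$ for $|k-\tau|\le R$, we have $\bar e\ge c$. By Lemma \ref{lem:cov} the eigenvalues of $\Sigma$ lie in $[c,C]$. In the Fourier integral for $\E\psi_\delta(G)\psi_\delta(G')$ use Lemma \ref{lem:clt} on $[-T,T]^2$ and Lemma \ref{lem:fourier} outside it. Letting $M\to\infty$ and then $T\to\infty$, we find that the integral equals $(2\pi)^{-1}(\det\Sigma)^{-1/2}+o(1)$. Hence, by Lemma \ref{lem:cov},
\[
\eta_\tau(Q)=\frac{\Var G}{\sqrt{\det\Sigma}}+o(1)\le e^{3\epsilon^2}\bar e^{-1/2}.
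\]
To conclude, note that $\bar e\ge\prod_k(e_ke_k')^{\pi_k(\tau)/2}$ and $e_k\ge(\det E_k)^{1/(M-1)}$ by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}

By independence, $\E\sol^2=\iint\prod_i\eta_{\tau_i}(Q)\,dW\,dW'$. From \eqref{eq:balanced}, \eqref{eq:twopoint} and Fischer's inequality $\det E\le\prod_k\det E_k$,
\[
\prod_i\eta_{\tau_i}(Q)\le e^{3\epsilon^2KN}(\det E)^{-(1-2\epsilon)N/2}.
\]
Let $K'=\dim V$. As an operator on $V$, $Q$ is distributed as a $K'\times K'$ corner of a Haar orthogonal matrix of size $N$. For $N\ge2K'$, its density on $\{\|Q\|_{\rm op}\le1\}$ is proportional to $(\det E)^{(N-2K'-1)/2}$ \cite[Chapter 7]{Eaton}. Integration over $\{\|Q\|\le N^{-1/2}\}$ shows that the normalizing factor is at most $C_MN^{K'^2/2}$, where $C_M$ depends only on $M$. For large $N$ the total power of $\det E\le1$ is non-negative. Therefore $\E\sol^2\le C_MN^{K'^2/2}e^{3\epsilon^2KN}$.\qed

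\section{The Jacobian at an approximate zero}\label{sec:jacobian}

Fix a balanced sequence. For $W\in\cW$ let $g_i=\Pi_V\nabla_zG_{\tau_i}(W\zeta_i,\beta_i)$. The gradient of the $i$-th equation, over matrices with columns in $V$, is $g_i\zeta_i^\top$. For $I\subset\{1,\dots,n_0\}$, we call $(W,I)$ a \emph{good pair} if:
\begin{enumerate}
\item[(a)] $|G_{\tau_i}(W\zeta_i,\beta_i)|\le\delta$ for $i\in I$;
\item[(b)] for $i\in I$ and all $j$, $|\beta_{ij}|\le M$ and $(W\zeta_i)_j+\theta\beta_{ij}+\tau_i-k(j)$ is at distance at least $M^{-6}$ from $\cN$;
\item[(c)] $\|\sum_{i\in I}s_ig_i\zeta_i^\top\|\ge\mu\sqrt N\,|s|$ for all $s\in\R^I$;
\item[(d)] the matrix with rows $\zeta_i$, $i\in I$, has operator norm at most $C_0\sqrt{KN}$.
\end{enumerate}
Here $C_0=C_0(\nu)$ is chosen so that (d) holds for the full index set with probability at least $1-2e^{-KN}$ \cite[Theorem 4.4.5]{VershyninBook}. All four conditions pass to subsets of $I$.

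\begin{prop}\label{prop:slab}
For large $N$, the maximum of $|I|$ over good pairs has expectation at least $n_0-8\epsilon KN$.\footnote{Here and below, events defined by the existence of parameters are projections of Borel sets, and hence measurable for the completed measure.}
\end{prop}

For fixed $W$ let $\P^*$ be the measure with density $\mathcal L(W)$. Under $\P^*$ the pairs $(\beta_i,\zeta_i)$ are independent, each has density at most $C/\delta$ with respect to its original law, and (a) holds for all $i$. Define the Gram matrix $\sH=N^{-1}((g_i\cdot g_l)(\zeta_i\cdot\zeta_l))_{i,l\le n_0}$.

\begin{lem}\label{lem:planted}
For large $N$, each index violates {\rm(b)} with $\P^*$-probability at most $C/M$, and
\begin{equation}\label{eq:logdet}
\E^*\log\det(\mu+\sH)\ge-CKN.
\end{equation}
\end{lem}

\begin{proof}
Given $i$ and $j$, choose $k\ne k(j)$ with $|k-\tau_i|\le R$. The conditional bound in Corollary \ref{cor:first} shows that $(i,j)$ violates (b) with $\P^*$-probability at most $CM^{-6}+Ce^{-cM}$. Summing over the $M^5$ values of $j$ gives the first assertion.

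Let $\zeta_i^\perp$ be the projection of $\zeta_i$ onto $\ker W\cong\R^{N'}$, where $N'=N-K'$. Under $\P^*$ it is a standard Gaussian vector independent of $g_i$. Define $\sH^\perp$ like $\sH$, using $\zeta_i^\perp$. By the Schur product theorem $\sH\succeq\sH^\perp$. Let $U$ be an independent $K\times N'$ matrix with i.i.d.\ $\N(0,\Pi_V/N)$ columns. Given the data, $(g_i\cdot U\zeta_i^\perp)_i$ is Gaussian with covariance $\sH^\perp$. Computing the expectation of $\mu^{-n_0/2}\exp(-\sum_i(g_i\cdot U\zeta_i^\perp)^2/2\mu)$ in two orders, we obtain
\begin{equation}\label{eq:dual}
\E^*\det(\mu+\sH^\perp)^{-1/2}=\E_U\prod_i\E^*(\mu+|U^\top g_i|^2)^{-1/2}.
\end{equation}

Let $U_k$ consist of the rows of $U$ in $\J_k$ and let $S_k=U_kU_k^\top$, viewed as an operator on $V_k$. Let $\alpha_k$ be the minimum of $1$ and the $r_0$-th largest eigenvalue of $S_k$. Fix $U$, $i$ and $k$ with $|k-\tau_i|\le R$. Under the original measure $\P$, condition on $z=W\zeta_i$ and on $(\beta_{ij})_{j\notin\J_k}$, and assume that $\mathcal A_k$ holds. Then $U^\top g_i=M^{-1/2}U_k^\top\xi+w$ for a fixed vector $w$, where
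\[
\xi_j=a_j\sigma_{\tau_i-k}'(z_j+\theta\beta_{ij}),\qquad j\in\J_k,
\]
are independent and bounded. By \eqref{eq:gap}, $\Var\xi_j\ge c$ whenever $|z_j|\le H$. The singular value decomposition of $U_k$ gives a projection $\Pi$ of rank $r_0$ and a fixed vector $w'$ such that
\[
|U^\top g_i|^2\ge\frac{\alpha_k}M|\Pi\xi-w'|^2,\qquad\E|\Pi\xi-w'|^2\ge\sum_j\Pi_{jj}\Var\xi_j\ge c\Big(r_0-\frac{\epsilon M}{16}\Big).
\]
By Talagrand's inequality \cite{Talagrand}, a convex $1$-Lipschitz function of independent bounded variables deviates from its median by more than $y$ with probability at most $4e^{-cy^2}$. Applying this to $|\Pi\xi-w'|$ we get $\P(|U^\top g_i|^2\le c\alpha_k)\le Ce^{-cM}$. Thus
\[
\E^*(\mu+|U^\top g_i|^2)^{-1/2}\le C\alpha_k^{-1/2}+C\mu^{-1/2}\delta^{-1}e^{-cM}\le C\alpha_k^{-1/2}.
\]

Take the geometric mean of these bounds with weights $\pi_k(\tau_i)$. By \eqref{eq:balanced} and the independence of the $S_k$, \eqref{eq:dual} is at most $C^{KN}\prod_k\E\alpha_k^{-(1-6\epsilon)MN/2}$. Note that $\det S_k\le\alpha_k^{M-r_0}e^{\tr S_k}$ and that $(1-6\epsilon)M\le\vartheta(M-r_0)$ for $\vartheta=1-4\epsilon$. Integrating against the Wishart density and using Stirling's formula,
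\begin{align*}
\E\alpha_k^{-(1-6\epsilon)MN/2}&\le\E\Big(\frac{e^{\tr S_k}}{\det S_k}\Big)^{\vartheta N/2}\\
&=\prod_{l=0}^{M-2}\frac{(N/2)^{\vartheta N/2}\,\Gamma(\frac{N'-\vartheta N-l}2)}{(4\epsilon)^{(N'-\vartheta N)/2}\,\Gamma(\frac{N'-l}2)}\le C^{MN}.
\end{align*}
Hence \eqref{eq:dual} is at most $C^{KN}$, and Jensen's inequality gives \eqref{eq:logdet}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slab}}\label{subsec:slab}

We may assume that $n_0\ge2\epsilon KN$. Let $r$ be the number of eigenvalues of $\sH$ below $\mu$. Then
\[
\det(\mu+\sH)\le(2\mu)^r(1+\tr\sH/n_0)^{n_0}.
\]
Since $|g_i|^2\le CL$ and $\E^*|\zeta_i|^2\le2N$ for large $N$, \eqref{eq:logdet} and Jensen's inequality give $\log(1/2\mu)\,\E^*r\le KN\log(CM^4)$. By the choice of $\mu$, $\E^*r\le\epsilon KN/4$. Thus, with $\P^*$-probability at least $1/2$, we have $r\le\epsilon KN$ and at most $\epsilon KN$ indices violate (b).

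On this event $\sH\succeq\mu\Pi$ for a projection $\Pi$ of rank $p=n_0-r\ge n_0/2$. By the restricted invertibility theorem \cite{SS}, an orthogonal projection of rank $p$ in $\R^{n_0}$ has a principal submatrix of size at least $\lfloor(1-\epsilon)^2p\rfloor$ whose least eigenvalue is at least $\epsilon^2p/n_0$. Its index set satisfies (c), because $\mu\epsilon^2/2\ge\mu^2$. After removing the indices which violate (b), we have a set of size at least $n_0-5\epsilon KN$ satisfying (a)--(c).

Let $\sol'\le\sol$ be the integral of $\mathcal L(W)$ over those $W$ for which such a set exists. We have shown that $\E\sol'\ge1/2$. If $\mathsf S$ is the maximum of $|I|$ over pairs satisfying (a)--(c), then by Cauchy--Schwarz and Proposition \ref{prop:second},
\[
\P(\mathsf S\ge n_0-5\epsilon KN)\ge\frac{(\E\sol')^2}{\E\sol^2}\ge\frac14e^{-4\epsilon^2KN}.
\]
Changing one pair $(\beta_i,\zeta_i)$ changes $\mathsf S$ by at most one. By the bounded differences inequality \cite{McDiarmid}, $\P(\mathsf S\ge\E\mathsf S+2\epsilon KN)\le e^{-8\epsilon^2KN}$. Hence $\E\mathsf S\ge n_0-7\epsilon KN$ for large $N$. Imposing (d) lowers the expectation by at most $2n_0e^{-KN}$.\qed

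\subsection{Non-Gaussian inputs}\label{subsec:general}

We now extend Proposition \ref{prop:slab} to general $\nu$. Let $t$ be the first coordinate of $x$, let $\beta_1,\dots,\beta_K$ be the normalized sums over $K$ disjoint blocks of $\lfloor\sqrt d\rfloor$ further coordinates, and let $\zeta$ consist of the remaining $N=d-1-K\lfloor\sqrt d\rfloor$ coordinates. In the definition of $\sol$, condition $dW$ on the event that all entries of $W$ are at most $N^{-1/4}$ in absolute value. Its probability tends to one. In this subsection $M$ is fixed and $o(1)$ refers to $d\to\infty$.

By the Lindeberg replacement argument, expectations of bounded Lipschitz functions of $(W\zeta,W'\zeta,\beta)$ differ by $o(1)$ from their Gaussian values, uniformly over such $W,W'$. The functions $\psi_\delta\circ G_\tau$ are bounded and Lipschitz uniformly in $\tau$. The right-hand side of \eqref{eq:twopoint} is at least one, so that bound persists with an additional factor $1+o(1)$, and Proposition \ref{prop:second} follows as before. The first assertion of Lemma \ref{lem:planted} persists as well, since the coordinates $(W\zeta)_j+\theta\beta_j$ and $\beta_j$ have limiting laws with bounded densities.

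For \eqref{eq:logdet}, put $\mathbf r_i=g_i\otimes\zeta_i$ and write $\det(1+\sH/\mu)=\det(1+\sum_i\mathbf r_i\mathbf r_i^\top/\mu N)$. Replace the vectors $\mathbf r_i$ one at a time by their counterparts under the Gaussian $\P^*$. Given the other vectors, $\mathbf r_i$ contributes $\log(1+\mathbf r_i^\top A\mathbf r_i/N)$ to the logarithm of the determinant, where $0\preceq A\preceq1/\mu$ is fixed. Let $A_{jl}$ be the $N\times N$ blocks of $A$ and let $\bar A_{jl}=\tr A_{jl}/N$. Since $\nu$ has a fourth moment, $\zeta_i^\top A_{jl}\zeta_i/N-\bar A_{jl}\to0$ in $L^2$, uniformly in $A$. The same holds under $\P^*$, whose density for a single input is bounded. The expected contribution is therefore $\E^*\log(1+g_i^\top\bar Ag_i)+o(1)$.

The last expectation involves a bounded function of $(W\zeta_i,\beta_i)$ which is Lipschitz on each cell of a finite arrangement of hyperplanes $\{z_j+\theta\beta_j={\rm const}\}$, uniformly in $\tau_i$ and $A$. It thus differs by $o(1)$ from its Gaussian value. The total error is $o(N)$, which proves \eqref{eq:logdet}. The bound $\E^*|\zeta_i|^2\le2N$ also holds, by the same $L^2$ convergence. Subsection \ref{subsec:slab} now applies without change.

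\section{From approximate to exact zeros: proof of Theorem \ref{thm:zero}}\label{sec:exact}

Choose a compact interval of $\nu$-measure $1-\epsilon$ on which the density of $\nu$ is positive and continuous. Put $\varpi=(1-8\epsilon)KN/n$. Inside this interval take $P=\lfloor(1-\epsilon)/\varpi\rfloor$ consecutive intervals of measure $\varpi$, which we call slabs. Their lengths are comparable up to a factor $C$. For large $n/d$, the density varies by a factor of at most $1+\epsilon$ on each slab, and
\begin{equation}\label{eq:P}
(1-2\epsilon)n\le PKN\le n/(1-8\epsilon).
\end{equation}
Let $\tau^{(p)}$ be the increasing affine function which maps the $p$-th slab onto $[0,L]$, and let $\mathcal C_p=\{i:\tau^{(p)}(t_i)\in[B,L-B]\}$. Then
\begin{equation}\label{eq:far}
|\tau^{(p)}(t_i)-k|\ge c_2B|p-q|\qquad\text{for }i\in\mathcal C_q,\ p\ne q,\ 1\le k\le L,
\end{equation}
for a constant $c_2>0$. Almost surely, no $\tau^{(p)}(t_i)$ is an integer.

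On $[0,L]$ the density of $\tau^{(p)}(t_i)$ is at most $(1+\epsilon)\varpi/L$. By \eqref{eq:pi}, the sum $\sum_{i\in\mathcal C_p}\pi_k(\tau^{(p)}(t_i))$ has mean at most $(1-7\epsilon)MN$ and variance at most $MN$. Hence the sequence $(\tau^{(p)}(t_i))_{i\in\mathcal C_p}$ is balanced except with probability $L/(\epsilon^2MN)$. If it is balanced, let $(W_p,I_p)$ be a good pair with $I_p\subset\mathcal C_p$ of maximal size. If not, take $I_p=\emptyset$ and any $W_p\in\cW$. The binomial variable $|\mathcal C_p|$ has mean between $(1-4/M)(1-8\epsilon)KN$ and $KN$. Applying Proposition \ref{prop:slab} conditionally on $(t_i)$, and Cauchy--Schwarz on the unbalanced event, we obtain
\begin{equation}\label{eq:Ip}
\E|I_p|\ge(1-17\epsilon)KN.
\end{equation}

The remaining step is deterministic.

\begin{lem}\label{lem:rounding}
There is a regular zero of width $m_0=P(K+2\kappa L)$ on a set which contains all but $CPKN/M$ of the elements of $I=\bigcup_pI_p$.
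\end{lem}

Assume the lemma, and let $\mathsf R$ be the maximal size of a set on which there is a regular zero of width $m_0$. By \eqref{eq:P} and \eqref{eq:Ip}, $\E\mathsf R\ge(1-18\epsilon)PKN\ge(1-20\epsilon)n$. A regular zero on a set is a regular zero on its subsets, so changing one input changes $\mathsf R$ by at most one. The bounded differences inequality gives $\P(\mathsf R<(1-21\epsilon)n)\le e^{-2\epsilon^2n}$. Finally, for large $d$,
\[
m_0\le\frac{(1+2/M)n}{(1-8\epsilon)N}\le(1+10\epsilon)\frac nd.
\]
Theorem \ref{thm:zero} therefore follows from the lemma.

\begin{proof}[Proof of Lemma \ref{lem:rounding}]
Let $\bU=(U_1,\dots,U_P)$ be $K\times N$ matrices with columns in $V$, put $\|\bU\|^2=\sum_p\|U_p\|^2$, and define
\[
F_i(\bU)=\sum_{p=1}^PG_{\tau^{(p)}(t_i)}((W_p+U_p)\zeta_i,\beta_i).
\]
Let $\ell_k(x)=\theta M^{-1/2}\sum_{j\in\J_k}a_j\beta_j$. By the definitions of $\sigma_u$ and $V$, $F_i(\bU)$ is the value at $x_i$ of
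\[
\frac1{\sqrt M}\sum_{p,j}a_j\sigma\big(((W_p+U_p)\zeta)_j+\theta\beta_j+\tau^{(p)}(t)-k(j)\big)-\kappa\sum_{p,k}\indic\{\tau^{(p)}(t)>k\}\ell_k(x).
\]
For the ReLU and large $T$, each term in the second sum agrees on the inputs with
\[
\sigma\big(T(\tau^{(p)}(t)-k)+\ell_k(x)\big)-\sigma\big(T(\tau^{(p)}(t)-k)\big),
\]
and neither argument vanishes at an input. Thus the $F_i(\bU)$ are the outputs of a network of width $m_0$ whose parameters are affine in $\bU$.

We first truncate $F_i$. Fix a smooth $\chi:\R\to(-1,1)$ with bounded first and second derivatives such that $\chi(y)=y$ for $|y|\le1/2$. Let $\chi_r(y)=r\chi(y/r)$, acting coordinatewise on vectors. For $i\in I_q$, define $\tilde F_i$ by making two changes in $F_i$. In the term $p=q$, replace $U_q\zeta_i$ by $\chi_{M^{-6}}(U_q\zeta_i)$. In the terms $p\ne q$, replace each $\sigma_u$ by $\sigma_u\circ\chi_{|u|/2}$. By (b) and \eqref{eq:far}, the arguments of $\sigma$ now avoid $\cN$, and $\tilde F_i$ is $C^1$.

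The gradient of $\tilde F_i$ in $U_p$ has the form $g_{i,p}\zeta_i^\top$. By \eqref{eq:decay}, \eqref{eq:far} and the bound on $\sigma''$, for $i\in I_q$,
\begin{equation}\label{eq:gradients}
|g_{i,q}-g_i|\le CM^6|U_q\zeta_i|,\qquad|g_{i,p}|\le e^{-M|p-q|}\quad(p\ne q).
\end{equation}
The $p$-th term of $\tilde F_i$ is also at most $e^{-M|p-q|}$ in absolute value for $p\ne q$. Together with (a), this gives $|\tilde F_i(0)|\le2\delta$.

We use an $\ell_1$ penalty to produce exact zeros. Let $\bU$ minimize
\[
\sum_{i\in I}|\tilde F_i(\bU)|+\sqrt\delta\,KN\|\bU\|^2.
\]
Comparison with the origin gives $\|\bU\|^2\le2\sqrt\delta\,P$. By (d), for any matrix $A$ and vectors $h_i$,
\begin{equation}\label{eq:op}
\sum_{i\in I_q}|A\zeta_i|^2\le CKN\|A\|^2,\qquad\Big\|\sum_{i\in I_q}h_i\zeta_i^\top\Big\|^2\le CKN\sum_{i\in I_q}|h_i|^2.
\end{equation}
Let $s\in[-1,1]^I$. By \eqref{eq:gradients} and \eqref{eq:op}, the $p$-th component of $\sum_is_i\nabla\tilde F_i(\bU)$ differs from $\sum_{i\in I_p}s_ig_i\zeta_i^\top$ by at most $CM^{11}N\|U_p\|+\delta N$ in norm. Hence, by (c),
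\[
\Big\|\sum_{i\in I}s_i\nabla\tilde F_i(\bU)\Big\|\ge\mu\sqrt N\,|s|-CM^{11}\delta^{1/4}N\sqrt P.
\]
The quantity $M^{11}\delta^{1/4}/\mu=M^{11-5/\epsilon}$ is small for large $M$. So for every $s\in[-1,1]^I$,
\begin{equation}\label{eq:few}
\Big\|\sum_{i\in I}s_i\nabla\tilde F_i(\bU)\Big\|\le\delta^{1/4}N\sqrt P\quad\Longrightarrow\quad|s|^2\le NP.
\end{equation}

We apply \eqref{eq:few} twice. By first-order optimality, there is $s\in[-1,1]^I$, with $|s_i|=1$ whenever $\tilde F_i(\bU)\ne0$, such that $\sum_is_i\nabla\tilde F_i(\bU)=-2\sqrt\delta\,KN\bU$. The right-hand side has norm at most $3K\delta^{3/4}N\sqrt P$. Thus $\tilde F_i(\bU)=0$ for all but $NP$ indices. Next, let $r$ be the dimension of the space of linear relations among the $\nabla\tilde F_i(\bU)$. An extreme point of its intersection with $[-1,1]^I$ has at least $r$ coordinates equal to $\pm1$. Thus $r\le NP$, and the gradients become linearly independent after deleting at most $NP$ indices.

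Finally, we delete the indices for which the truncation may be active. By \eqref{eq:op}, the number of $i\in I_q$ with $|U_q\zeta_i|\ge M^{-6}/2$, summed over $q$, is at most $CM^{12}KN\|\bU\|^2\le NP$. The number of $i\in I_q$ with $|(W_p+U_p)\zeta_i|\ge c_2B|p-q|/8$ for some $p\ne q$, summed over $q$, is at most
\[
\sum_p\sum_{q\ne p}\frac{CKN(K+\|U_p\|^2)}{B^2|p-q|^2}\le\frac{CPKN}M.
\]
For every other index, \eqref{eq:far} and $|\beta_{ij}|\le M$ show that $\tilde F_i=F_i$ in a neighborhood of $\bU$ and that all arguments of $\sigma$ avoid $\cN$. On the indices which survive all the deletions, the outputs vanish and their gradients in $\bU$ are linearly independent. The same is then true of their gradients in all the parameters.
\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:fourier}}

Put $u=\tau-k$, so that $|u|\le R$. Let $\beta^*$ be an independent copy of $\beta$. For $j\in\J_k$ define
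\[
\Delta_j(y)=\sigma_u(y+\theta\beta_j)-\sigma_u(y+\theta\beta_j^*),\qquad D_j(s,s')=\E_{\beta,\beta^*}\sin^2\frac{s\Delta_j(z_j)+s'\Delta_j(z_j')}{2\sqrt M},
\]
and let $D=\sum_{j\in\J_k}D_j$. The $\beta_j$ are independent, so
\[
\big|\E\big[e^{i(sG+s'G')}\,\big|\,z,z',(\beta_j)_{j\notin\J_k}\big]\big|=\prod_{j\in\J_k}(1-2D_j(s,s'))^{1/2}\le e^{-D(s,s')}.
\]
We will show that for a constant $c_1>0$ and each $(s,s')$,
\begin{align}
&D(s,0)\ge c_1\min(M,s^2)\quad\text{on }\mathcal A_k,\tag{A.1}\label{eq:A1}\\
&\P\big(D(s,s')<c_1\min(M,\lambda_k's'^2)\big)\le Ce^{-cM}.\tag{A.2}\label{eq:A2}
\end{align}
The first inequality gives \eqref{eq:fourier1}. Both rely on the following fact, which follows by a change of variables. If $h$ is $C^1$ on an interval of length $\ell$ and $c\le|h'|\le C$ there, then for all real $a,b$,
\begin{equation}
\sin^2(a+bh)\ge c'\min(1,b^2\ell^2)\quad\text{on a subset of measure at least }c'\ell,\tag{A.3}\label{eq:A3}
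\end{equation}
where $c'>0$ depends only on $c$ and $C$.

By \eqref{eq:gap}, $|\sigma_u'|\ge c$ on at least one of the two intervals of radius $2\rho$ around $b_\pm-u$. If $|z_j|\le H$, the density of $z_j+\theta\beta_j$ on that interval is at least $c$. Applying \eqref{eq:A3} conditionally on $\beta_j^*$ gives $D_j(s,0)\ge c\min(1,s^2/M)$. Summation over these $j$ proves \eqref{eq:A1}.

For \eqref{eq:A2} we may assume that $\lambda_k'>0$. Let $p=\lceil\epsilon M/2\rceil$. We choose deterministic indices $j_1,\dots,j_p\in\J_k$ such that, with $\mathcal F_l$ the sigma-field generated by $z,z_{j_1}',\dots,z_{j_l}'$,
\[
v_l:=\Var(z_{j_l}'\,|\,\mathcal F_{l-1})\in[\epsilon\lambda_k'/2,\,1].
\]
This can be done successively. Indeed, conditioning on $l-1$ coordinates subtracts from $E_k'$ a positive semi-definite matrix of rank at most $l-1<\epsilon M/2$. At least $\epsilon M/2$ eigenvalues remain at least $\lambda_k'$, so some diagonal entry is at least $\epsilon\lambda_k'/2$. The indices are distinct since $v_l>0$.

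Let $\hat z_l=\E[z_{j_l}'\,|\,\mathcal F_{l-1}]$. The vectors $(z_{j_l}')_l$ and $(z_{j_l}'-\hat z_l)_l$ are centered Gaussian with covariance at most the identity. Hence $\sum_l\hat z_l^2\le8M$ with probability at least $1-2e^{-cM}$. In that case $|\hat z_l|\le H$ for at least $p/2$ values of $l$.

Condition on $\mathcal F_{l-1}$, assume that $|\hat z_l|\le H$ and write $j=j_l$. With probability at least $c$ over $(\beta_j,\beta_j^*)$,
\[
|\hat z_l+u+\theta\beta_j-b_+|\le\rho,\qquad|\hat z_l+u+\theta\beta_j^*-b_-|\le\rho.
\]
Then \eqref{eq:gap} gives $c\le\Delta_j'\le C$ on the interval of radius $\rho\sqrt{v_l}$ around $\hat z_l$, where the conditional density of $z_j'$ is at least $c/\sqrt{v_l}$. By \eqref{eq:A3}, the squared sine in the definition of $D_j$ is at least $c\min(1,\lambda_k's'^2/M)$ with probability at least $c$ over $(\beta_j,\beta_j^*,z_j')$. By Fubini's theorem, after decreasing $c$,
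\[
\P\big(D_{j_l}(s,s')\ge c\min(1,\lambda_k's'^2/M)\,\big|\,\mathcal F_{l-1}\big)\ge c\,\indic\{|\hat z_l|\le H\}.
\]
The event on the left is $\mathcal F_l$-measurable. By Azuma's inequality, at least $cp/4$ of these events occur, except with probability $Ce^{-cM}$. This proves \eqref{eq:A2}.

It remains to integrate. Since $|\sin|$ is even and subadditive, Minkowski's inequality gives
\[
\sqrt{D(s_1-s_2,0)}\le\sqrt{D(s_1,s')}+\sqrt{D(s_2,s')}.
\]
By \eqref{eq:A1}, on $\mathcal A_k$ the set $\{s:D(s,s')<y\}$ therefore has diameter at most $2\sqrt{y/c_1}$, for every $s'$ and every $y\le c_1M/4$. It follows that
\[
\Phi(s,s'):=\E\big[e^{-D(s,s')/2}\,\indic_{\mathcal A_k}\indic\{D(s,s')<c_1M/4\}\big]
\]
satisfies $\int\Phi(s,s')\,ds\le C$. Outside the event in \eqref{eq:A2}, $D<c_1M/4$ implies $D\ge c_1\lambda_k's'^2$. Consequently,
\[
|\varphi(s,s')|\le\E e^{-D(s,s')}\le e^{-c_1\lambda_k's'^2/2}\,\Phi(s,s')+Ce^{-cM}.
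\]
Multiply by $|\hat\psi(\delta s)\hat\psi(\delta s')|$ and integrate. The last term contributes at most $C\delta^{-2}e^{-cM}$, and \eqref{eq:fourier2} follows. The final assertion of the lemma follows by exchanging $W$ and $W'$.\qed

\begin{thebibliography}{99}

\bibitem{Baum} E. B. Baum. On the capabilities of multilayer perceptrons. \emph{J. Complexity} 4 (1988).

\bibitem{Belkin} M. Belkin, D. Hsu, S. Ma and S. Mandal. Reconciling modern machine-learning practice and the classical bias--variance trade-off. \emph{Proc. Natl. Acad. Sci. USA} 116 (2019).

\bibitem{BELM} S. Bubeck, R. Eldan, Y. T. Lee and D. Mikulincer. Network size and weights size for memorization with two-layers neural networks. \emph{NeurIPS}, 2020. arXiv:2006.02855.

\bibitem{Chatterjee} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143 (2009).

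\bibitem{Cover} T. M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. \emph{IEEE Trans. Electron. Comput.} 14 (1965).

\bibitem{Daniely} A. Daniely. Neural networks learning and memorization with (almost) no over-parameterization. \emph{NeurIPS}, 2020.

\bibitem{Eaton} M. L. Eaton. \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.

\bibitem{FZ} A. J. Felstr\"om and K. S. Zigangirov. Time-varying periodic convolutional codes with low-density parity-check matrix. \emph{IEEE Trans. Inform. Theory} 45 (1999).

\bibitem{Frieze} A. M. Frieze. On the independence number of random graphs. \emph{Discrete Math.} 81 (1990).

\bibitem{Halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977).

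\bibitem{MT} L. Madden and C. Thrampoulidis. Memory capacity of two layer neural networks with smooth activations. \emph{SIAM J. Math. Data Sci.} 6 (2024). arXiv:2308.02001.

\bibitem{McDiarmid} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

\bibitem{MontanariSubag} A. Montanari and E. Subag. Solving overparametrized systems of random equations: I. Model and algorithms for approximate solutions. arXiv:2306.13326.

\bibitem{MontanariZhong} A. Montanari and Y. Zhong. The interpolation phase transition in neural networks: memorization and generalization under lazy training. \emph{Ann. Statist.} 50 (2022).

\bibitem{MontanariZhou} A. Montanari and K. Zhou. High-dimensional projection pursuit: outer bounds and applications to interpolation in neural networks. \emph{COLT}, 2022.

\bibitem{SS} D. A. Spielman and N. Srivastava. An elementary proof of the restricted invertibility theorem. \emph{Israel J. Math.} 190 (2012).

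\bibitem{Subag} E. Subag. Concentration for the zero set of large random polynomial systems. arXiv:2303.11924.

\bibitem{Talagrand} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995).

\bibitem{VershyninBook} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{VershyninMemory} R. Vershynin. Memory capacity of neural networks with threshold and rectified linear unit activations. \emph{SIAM J. Math. Data Sci.} 2 (2020).

\bibitem{Wschebor} M. Wschebor. On the Kostlan--Shub--Smale model for random polynomial systems. Variance of the number of roots. \emph{J. Complexity} 21 (2005).

\bibitem{Yang} X. Yang and Y. Yang. Memorization capacity of deep ReLU neural networks characterized by width and depth. arXiv:2603.09589.

\bibitem{Yun} C. Yun, S. Sra and A. Jadbabaie. Small ReLU networks are powerful memorizers: a tight analysis of memorization capacity. \emph{NeurIPS}, 2019.

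\bibitem{Zhang} J. Zhang, Y. Zhang, M. Hong, R. Sun and Z.-Q. Luo. When expressivity meets trainability: fewer than $n$ neurons can work. \emph{NeurIPS}, 2021.

\end{thebibliography}

\end{document}
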